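# Conformally covariant operators on $N$-extended super Riemann surfaces: existence and obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Riemann surface, Bol operators are globally defined because a projective structure always exists. We determine what happens with $N\ge3$ supersymmetries in genus $g\ge2$. A super Riemann surface then has a body $(\Sigma,V)$, where $V$ is a rank $N$ bundle with a $K$-valued quadratic form. All surfaces with a given body carry covariant operators, and are uniformized by $OSp(N|2)$, if and only if $\wedge^3V\otimes K^{-1}$ and $\wedge^4V\otimes K^{-2}$ have no sections. (For $N=3$ we assume $V$ semistable.) We also find the topological types for which this condition holds generically. The answer is periodic in $N$ modulo $4$, with one exception at $N=4$.

## 1 Introduction

The theory of conformally covariant operators (CCO's) reviewed by Gieres [1] rests on three facts. A normalized operator of order $n$ in genus $g\geq 2$ must act on fields of weight $(1-n)/2$. Its coefficients contain a projective connection. Finally, projective connections exist on every compact Riemann surface [2], so that such operators exist. The extensions to $N=1$ and $N=2$ supersymmetry are developed in [3, 4]. Uniformization is treated in [5] for $N=1$ and, in a different sense, in [6] for $N=2$.

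For $N\ge3$, the results known to us are local. Super Schwarzian derivatives were found for $N\le4$ by Schoutens [7] and for all $N$ by Kozyrev and Krivonos [8]. The $osp(N|2)$-invariant operators between scalar densities are classified in [9]. These works do not address whether the operators exist on a compact surface.

Here we answer this question for all $N\ge3$. The first two facts above survive (Theorem 2.3), but the third does not. There are exactly two obstructions (Theorem 3.2), and we determine their generic behaviour in every topological type (Theorem 4.1). For instance, for $N=6$ all surfaces over a general body carry CCO's. For $N=4$ with structure group $SO(4)$, every body supports a surface that carries none.

## 2 Geometric framework

### 2.1 Basic definitions

Throughout, $N\ge3$ and repeated indices are summed. The letter $\Sigma$ denotes a compact connected Riemann surface of genus $g\ge2$, with canonical bundle $K$. Constants are taken in a finite-dimensional local supercommutative algebra $A$ with maximal ideal $\mathfrak m$ and $A/\mathfrak m=\mathbf C$, for example a Grassmann algebra. We write
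$$\partial=\partial_z,\qquad D_i=\partial_{\theta_i}+\theta_i\partial,\qquad \{D_i,D_j\}=2\delta_{ij}\partial\qquad(1\le i,j\le N).$$

A *super Riemann surface* $X$ over $A$ has charts $(z,\theta_i)$ over $\Sigma$. They are related by holomorphic maps with coefficients in $A$ which are *superconformal*: $D_iz'=\theta'_lD_i\theta'_l$. Put $M_{il}=D_i\theta'_l$ and $\rho=\partial z'+\theta'_l\partial\theta'_l$. Then
$$D_i=M_{il}D'_l,\qquad MM^T=\rho\,\mathbf 1,\qquad D_k\rho=2M_{kl}\,\partial\theta'_l. \tag{1}$$
A field of *weight* $p$ transforms by $c'=\rho^{-p}c$.

Let $X_0$ be the reduction of $X$ modulo $\mathfrak m$, and let $J$ be the ideal generated on $X_0$ by the $\theta_i$. The bundle $V=J/J^2$ carries the nondegenerate $K$-valued form $(\theta_i,\theta_j)=\delta_{ij}dz$. We call $(\Sigma,V)$ the *body* of $X$. Once a theta characteristic $\kappa$ is chosen, $E=V\otimes\kappa^{-1}$ is an orthogonal bundle.

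**Lemma 2.1.** *Every pair $(\Sigma,V)$ of this kind is the body of a surface over $\mathbf C$.*

*Proof.* Let $z'=F(z)$ and $\psi_l=\theta_jm_{jl}(z)$ be a change of coordinate and frame, with $mm^T=\partial F\cdot\mathbf 1$. Try $\theta'_l=\lambda\psi_l$, where $\lambda$ is even and $\lambda\equiv1 \bmod J$. The superconformal condition becomes
$$\lambda^2(\partial F-\psi_l\partial\psi_l)\,\theta_i=\partial F\,\theta_i .$$
It is solved by $\lambda=(1-\psi_l\partial\psi_l/\partial F)^{-1/2}$, and it determines $\lambda\psi_l$ uniquely. Maps of this form are closed under composition, so uniqueness gives the cocycle condition. ∎

The even superconformal vector fields are
$$v_f=f\partial+\tfrac12(D_if)D_i ,$$
where $f$ is an even field of weight $-1$. Let $\mathfrak k$ be the sheaf of all fields of weight $-1$ on $X_0$. Its graded pieces are
$$\mathfrak k_j=J^j\mathfrak k/J^{j+1}\mathfrak k=\kappa^{j-2}\otimes\wedge^jE,$$
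and Serre duality gives
$$H^1(\mathfrak k_j)^*=H^0(\kappa^{4-j}\otimes\wedge^jE). \tag{2}$$

### 2.2 Projective coordinates

The supergroup $OSp(N|2)$ acts linearly on homogeneous coordinates $(u,v,\psi_i)$ and preserves the form $v_1u_2-u_1v_2-\psi_{1i}\psi_{2i}$. It induces superconformal maps in the coordinates $z=v/u$, $\theta_i=\psi_i/u$, with $\rho=(u'/u)^{-2}$. We call these maps *projective*. Their generators are the $v_f$ with $f$ a polynomial of degree at most two in $(z,\theta)$.

A *superprojective structure* is an atlas whose coordinate changes are projective. We call $X$ *uniformizable* if it is the quotient of the super upper half-plane $\{\operatorname{Im}z>0\}$ by a freely and properly discontinuously acting group of projective maps with coefficients in $A$.

### 2.3 Covariant linear differential operators

We give $D_i$ order one and $\partial$ order two. Introduce auxiliary odd variables $\varepsilon^i$ with $\varepsilon'^l=\varepsilon^iM_{il}$, and put $\mathbf D=\varepsilon^iD_i$. The coefficients of $\mathbf D^n$ are, up to a constant, the products $D_{i_1}\cdots D_{i_n}$ with distinct indices.

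**Definition 2.2.** Let $2\le n\le N$. A *CCO of order $n$ and weight $p$* is a collection of even local operators
$$L=\mathbf D^n+(\text{terms of order}\le n-1),$$
homogeneous of degree $n$ in $\varepsilon$, such that $Lc=\rho^pL'(\rho^{-p}c)$ on overlaps.

Thus $L$ maps fields of weight $p$ to $n$-forms along the distribution spanned by the $D_i$. The case $n=2$ is the analogue of the Hill operator.

For a superconformal map, set
$$\gamma_i=D_i\log\rho,\qquad B_{ijk}=\rho^{-1}(D_iM_{jl})M_{kl}.$$
By (1), $B_{ijk}+B_{ikj}=\delta_{jk}\gamma_i$ and $B_{ijk}+B_{jik}=\delta_{ij}\gamma_k$. Hence
$$S_{ijk}=B_{ijk}-\tfrac12(\delta_{jk}\gamma_i-\delta_{ik}\gamma_j+\delta_{ij}\gamma_k)$$
is totally antisymmetric. This is the super Schwarzian derivative of [8]. A *Schwarzian connection* is a collection of odd antisymmetric fields $R_{ijk}$ satisfying
$$R_{ijk}=\rho^{-1}M_{ia}M_{jb}M_{kc}R'_{abc}+S_{ijk}. \tag{3}$$

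**Theorem 2.3.** *If $X$ carries a CCO of order $n$ and weight $p$, then $p=(1-n)/2$ and $X$ carries a Schwarzian connection.*

*Proof.* Regard $\mathbf D$ and $\mathbf D'$ as vector fields in the variables $(z,\theta,\varepsilon)$. They agree on functions of $(z,\theta)$, and they annihilate $\varepsilon$ and $\varepsilon'$ respectively. The equation $\mathbf D'(\varepsilon^jM_{jl})=0$ gives $\mathbf D'\varepsilon^k=\varepsilon^i\varepsilon^jB_{ijk}$. With $\gamma=\varepsilon^i\gamma_i$ and $r^k=\varepsilon^i\varepsilon^jS_{ijk}$, it follows that
$$\rho^p\,\mathbf D'\rho^{-p}=\mathbf D-\gamma\,(p+\varepsilon^k\partial_{\varepsilon^k})+r^k\partial_{\varepsilon^k}.$$
Apply the $n$-th power of this operator to a function of $(z,\theta)$. Modulo terms of order at most $n-2$, we get
$$\rho^p\,\mathbf D'^n\rho^{-p}\equiv\mathbf D^n-n\Big(p+\frac{n-1}2\Big)\gamma\,\mathbf D^{n-1}+\sigma(S), \tag{4}$$
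where
$$\sigma(S)=\sum_{\ell=0}^{n-2}(\ell+1)\,\mathbf D^\ell\,\mathbf R\,\mathbf D^{n-2-\ell},\qquad \mathbf R=r^kD_k .$$

We check that $\sigma\neq0$. Take $S$ constant, with only $S_{123}$ and its permutations nonzero. Split $\mathbf D=\mathbf D_1+\mathbf D_2$ into the terms with $i\le3$ and those with $i>3$. Then $\mathbf D_2$ commutes with $\mathbf D_1$ and with $\mathbf R$, and
$$\mathbf R\mathbf D_1=-\mathbf D_1\mathbf R=\varepsilon^kr^k\partial\ne0.$$
Products containing $\mathbf R$ and two factors $\mathbf D_1$ vanish. Therefore
$$\sigma(S)=\tbinom n2\mathbf R\,\mathbf D_2^{\,n-2}-\tbinom n3\mathbf R\,\mathbf D_1\mathbf D_2^{\,n-3}.$$
The two terms have different degrees in $\varepsilon^1,\varepsilon^2,\varepsilon^3$. The first is nonzero for $n=2$, and the second for $3\le n\le N$.

Now $\mathbf C^N$ and $\wedge^3\mathbf C^N$ are inequivalent irreducible $O(N)$-modules. The maps $\gamma\mapsto\gamma\mathbf D^{n-1}$ and $\sigma$ therefore embed their direct sum into the space of symbols of order $n-1$. Choose an equivariant left inverse. It also respects dilations, by homogeneity. Apply it to the subleading symbol of $L$.

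By (4), the $\wedge^3$-component satisfies (3). If $p\ne(1-n)/2$, a multiple of the other component satisfies $\Gamma_i=M_{ij}\Gamma'_j+\gamma_i$. On $X_0$ the odd fields $\Gamma_i$ lie in $J$, and $D_i\gamma_i=N\partial\log\rho$. So $N^{-1}D_i\Gamma_i|_{\theta=0}$ is a holomorphic affine connection on $\Sigma$. This contradicts $\deg K\ne0$. ∎

## 3 Existence of CCO's

### 3.1 Möbius covariant operators

We need the following form of Bol's lemma. For $n=N$, the operator occurs in [9].

**Lemma 3.1.** *On a surface with a superprojective structure, the operators $\mathbf D^n$ of the projective charts define a CCO of weight $p=(1-n)/2$.*

*Proof.* For distinct indices, $D_{i_1}\cdots D_{i_n}$ is a combination of ordinary derivatives of order exactly $n$. It therefore kills polynomials of degree less than $n$ in $(z,\theta)$.

For a projective map, $\rho^{-p}=\pm(u/u')^{n-1}$. Multiplication by this factor sends such polynomials to polynomials of degree less than $n$ in $(z',\theta')$. Hence $\rho^p\mathbf D'^n\rho^{-p}-\mathbf D^n$ kills them all. By (4) this difference has order at most $n-1$, so it vanishes. ∎

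### 3.2 The existence theorem

**Theorem 3.2.** *Fix a body $(\Sigma,V)$ and an integer $2\le n\le N$. If $N=3$, assume that $V$ is semistable. The following are equivalent.*

*(a) Every surface with this body, over every $A$, is uniformizable.*

*(b) Every such surface has a superprojective structure.*

*(c) Every such surface carries a CCO of order $n$.*

*(d) $H^0(\wedge^3V\otimes K^{-1})=0$ and $H^0(\wedge^4V\otimes K^{-2})=0$.*

*If (d) fails, then, even without the semistability assumption, there is a surface with this body, over an algebra of dimension two, which carries no CCO of any order $2\le n\le N$ and any weight.*

In terms of $E$, condition (d) reads $H^0(\kappa\otimes\wedge^3E)=0=H^0(\wedge^4E)$.

The implication (a)⇒(b) is clear, and (b)⇒(c) is Lemma 3.1. Section 3.3 proves the last assertion, and hence (c)⇒(d). Sections 3.4 and 3.5 prove (d)⇒(a).

### 3.3 The obstructions

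If (d) fails, then by (2) there is a nonzero class in $H^1(\mathfrak k_j)$ with $j=3$ or $j=4$. Let $X_0$ be given by Lemma 2.1. Coherent sheaves on $\Sigma$ have no $H^2$, so the class lifts to a cocycle $f_{\alpha\beta}$ in $J^j\mathfrak k$ of the parity of $j$.

Let $A=\mathbf C\oplus\mathbf C\zeta$, where $\zeta^2=0$ and $\zeta$ has the same parity. Define $X$ by regluing the pieces $X_0|_{U_\alpha}\times\operatorname{Spec}A$ with the automorphisms $1+v_{\zeta f_{\alpha\beta}}$. For $1+v_{\zeta f}$ and distinct indices $a,b,c$, we have
$$S_{abc}=\tfrac12D_aD_bD_c(\zeta f).$$

Suppose that $X$ has a Schwarzian connection. On each piece it has the form $R_0+\zeta R_\alpha$, where $R_0$ is its reduction to $X_0$ and $R_\alpha$ obeys the homogeneous part of (3). The matching condition is
$$(R_\alpha-R_\beta)_{abc}=\pm\tfrac12D_aD_bD_cf_{\alpha\beta}+\dots \tag{5}$$
The omitted terms contain derivatives of $f_{\alpha\beta}$ of order at most two, so they lie in $J^{j-2}$.

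The components of $R_\alpha$ lie in $J^{j-3}$; for $j=4$ this holds because they are odd. By (3), the expression $\theta_a\theta_b\theta_c(R_\alpha)_{abc}$, taken modulo $J^{j+1}$, is a well-defined section of $\mathfrak k_j$ over $U_\alpha$.

Contract (5) with $\theta_a\theta_b\theta_c$. Modulo $J^{j+1}$, the right-hand side becomes $\pm\frac12j(j-1)(j-2)f_{\alpha\beta}$. So our class is a coboundary, which is a contradiction. Thus $X$ has no Schwarzian connection, and by Theorem 2.3 it has no CCO. ∎

### 3.4 A flat model

Assume (d) from now on.

**Lemma 3.3.** *The bundle $E$ is semistable, and $H^1(\mathfrak k_j)=0$ for all $j\ge3$.*

*Proof.* Let $N\ge4$, and suppose that $W\subset E$ has degree $d>0$. Then $\wedge^3E$ has a subbundle of positive degree:

- $\wedge^3W$, if $\operatorname{rk}W\ge3$;
- $\wedge^2W\otimes E/W$, of degree $(N-3)d$, if $\operatorname{rk}W=2$;
- $W\otimes\wedge^2(E/W)$, of degree $(N-2)(N-3)d/2$, if $\operatorname{rk}W=1$.

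By Riemann–Roch, $\kappa\otimes\wedge^3E$ then has a section, contrary to (d).

So $E$ is semistable. By the Narasimhan–Seshadri theorem [10], stable bundles of degree zero are unitary flat. Hence $E$ and all $\wedge^jE$ are iterated extensions of unitary flat bundles, and $H^0(\kappa^{4-j}\otimes\wedge^jE)=0$ for $j\ge5$. The cases $j=3,4$ are (d). ∎

Write $\Sigma$ as a quotient of the upper half-plane. Lift the Fuchsian group to $SL(2,\mathbf R)$, and let $\kappa$ be the corresponding theta characteristic. A flat orthogonal connection $\nabla$ on $E$, compatible with the holomorphic structure, defines a surface $X_\nabla$ with body $(\Sigma,V)$. Its deck transformations are the projective maps
$$z'=\frac{az+b}{cz+d},\qquad\theta'=\frac{O\theta}{cz+d},$$
where $O\in O(N,\mathbf C)$ is the monodromy of $\nabla$.

These maps preserve the degree in $\theta$, so $\mathfrak k=\bigoplus_j\mathfrak k_j$ on $X_\nabla$. The generators of projective maps form a local system $\mathfrak g\subset\mathfrak k$ with fibre $osp(N|2)$. Let $Y$ be the space of $\mathfrak g$-valued one-forms on $\Sigma$ that are antiholomorphic in flat frames. Such forms are closed.

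**Lemma 3.4.** *One can choose $\nabla$ so that the map $Y\to H^1(\mathfrak g)\to H^1(\mathfrak k)$ is onto.*

*Proof.* We first choose $\nabla$. A stable subbundle $W\subset E$ of degree zero is either nondegenerate or isotropic, because the map $W\to W^*$ is an isomorphism or zero. In the first case, $W$ splits off orthogonally. In the second case, rescaling the extension classes degenerates $E$ to $W\oplus W^\perp/W\oplus W^*$.

By induction, the closure of the gauge orbit of $E$ contains a polystable orthogonal bundle $E_0$. Let $\nabla_0$ be its unitary flat connection. It preserves the quadratic form, since holomorphic sections of unitary flat bundles are parallel.

By Hodge theory and the implicit function theorem, every orthogonal $\bar\partial$-operator near $\bar\partial_0$ is gauge equivalent to $\bar\partial_0+h$, with $h$ a small harmonic $(0,1)$-form valued in $so(E_0)$. We can therefore represent $E$ in this way with $h$ arbitrarily small. The connection $\nabla=\nabla_0+h$ is flat, and it has the same $(1,0)$-part as $\nabla_0$.

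By Lemma 3.3, only the summands $\mathfrak k_j=\kappa^{-k}\otimes\wedge^jE$ with $k=2-j\in\{0,1,2\}$ contribute to $H^1(\mathfrak k)$. For the Poincaré metric, the harmonic $(0,1)$-forms with values in $\kappa^{-k}\otimes\wedge^jE_0$ are the invariant forms
$$(z-\bar z)^k\,\varphi\,d\bar z\qquad\text{with}\quad\nabla_0^{1,0}\varphi=0 .$$
Together with the image of $\bar\partial_0$, they span all $(0,1)$-forms. Surjectivity of a bounded operator between Sobolev spaces is an open condition. So for small $h$, the same forms still span $H^1(\mathfrak k_j)$.

The $j$-th summand of $\mathfrak g$ consists of polynomials of degree at most $k$ with coefficients in the local system $\wedge^jE$. Call their variable $w$, and consider
$$(w-\bar z)^k\,\varphi\,d\bar z .$$
This form is invariant, because a real Möbius map multiplies $(w-\bar z)/(z-\bar z)$ by $(cz+d)/(cw+d)$. It lies in $Y$, because $\nabla^{1,0}\varphi=0$. Its Dolbeault class in $H^1(\mathfrak k_j)$ is obtained by setting $w=z$, which returns the form we started with. ∎

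For the summand $k=2$, this is the construction of Ahlfors and Weill [11].

### 3.5 Construction of the uniformization

Let $X$ be any surface over $A$ with body $(\Sigma,V)$.

*Reduction to the flat model.* By the proof of Lemma 2.1, $X_0$ is locally isomorphic to $X_\nabla$ through maps inducing the identity on the body. An automorphism inducing the identity on the body is unipotent, hence of the form $\exp v_f$. We have
$$v_fz=f-\tfrac12\theta_i\partial_{\theta_i}f\in J^2,\qquad v_f\theta_i=\tfrac12D_if\in J^3,$$
and these relations force $f\in J^4\mathfrak k$. The sheaf of such automorphisms thus has a central filtration with quotients $\mathfrak k_4,\mathfrak k_6,\dots$. All of these have vanishing $H^1$, so $X_0\cong X_\nabla$.

*Deformations of the flat model.* Let $\xi\in(Y\otimes\mathfrak m)_{\rm even}$. This form is closed, and $[\xi,\xi]=0$ because it has type $(0,1)$. On simply connected charts we can therefore solve $g_\alpha^{-1}dg_\alpha=\xi$ in the unipotent group $\exp(\mathfrak g\otimes\mathfrak m)_{\rm even}$.

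The products $g_\alpha g_\beta^{-1}$ are locally constant projective maps. Regluing $X_\nabla\times\operatorname{Spec}A$ with them gives a surface $X_\xi$ with a superprojective structure. Modulo $\mathfrak m$, its developing map is the identity of the super upper half-plane. The developing map is therefore an isomorphism, and $X_\xi$ is uniformizable.

*Every deformation arises in this way.* We show that $X\cong X_\xi$ for some $\xi$, by induction on $\dim A$. Choose a nonzero homogeneous ideal $I\subset\mathfrak m$ with $\mathfrak mI=0$. By induction, there is a $\xi$ such that $X$ and $X_\xi$ are isomorphic modulo $I$.

The two surfaces then differ by a class in $(H^1(\mathfrak k)\otimes I)_{\rm even}$, since the automorphisms that are trivial modulo $I$ are the $1+v_f$ with $f\in(\mathfrak k\otimes I)_{\rm even}$.

Now add to $\xi$ an element $\xi_1\in(Y\otimes I)_{\rm even}$. This multiplies each $g_\alpha$ by the central element $1+\int\xi_1$. Up to sign, it shifts the class of $X_\xi$ by the image of $\xi_1$ in $H^1(\mathfrak k)\otimes I$. By Lemma 3.4, we can choose $\xi_1$ so that $X\cong X_{\xi+\xi_1}$. This completes the proof of Theorem 3.2. ∎

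## 4 Dependence on $N$

### 4.1 Topological types

Put $\nu=h^0(V)\bmod2$.

- For even $N$, the bundle $\eta=\det V\otimes K^{-N/2}$ has trivial square. The *type* of the body records $\nu$ and whether $\eta$ is trivial.
- For odd $N$, the bundle $\vartheta=\det V\otimes K^{-(N-1)/2}$ is a theta characteristic. The *type* records $\nu$ and $\delta=h^0(\vartheta)\bmod2$.

By Mumford's theorem [12], $h^0\bmod2$ is constant in connected families of bundles with a nondegenerate $K$-valued quadratic form. This applies to $V$, $\vartheta$ and $\wedge^3V\otimes K^{-1}$.

The bodies of a given genus and type form an irreducible moduli stack. Indeed, the stack is smooth, because obstructions lie in $H^2$ of a coherent sheaf on a curve. Connectedness follows from three facts:

1. The mapping class group acts transitively on nontrivial line bundles of order two, and on theta characteristics of each parity.
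2. For given $\det E$ there are two topological orthogonal bundles, distinguished by $w_2$. On each of them, the holomorphic structures form an affine space.
3. These two bundles have different values of $\nu$. To see this, apply Riemann–Roch to $\det E\oplus\mathcal O^{N-3}\oplus\mathcal L\oplus\mathcal L^{-1}$ with $\deg\mathcal L=0,1$.

**Theorem 4.1.** *Let $g\ge2$ and $N\ge3$. Consider the following conditions on the type.*

| $N \bmod 4$ | condition |
|---|---|
| $0$ | $\nu=0$, and $\eta\not\cong\mathcal O$ if $N=4$ |
| $1$ | $\nu=\delta$ |
| $2$ | none |
| $3$ | $\delta=0$ |

*If the condition holds, then statements (a)–(d) of Theorem 3.2 hold on a dense open set of bodies of that type. If it fails, then every body of that type supports a surface with no superprojective structure and no CCO.*

Generic vanishing of $H^0(\kappa\otimes E)$ for orthogonal bundles was studied by Oxbury [13]. We need it for $\wedge^3E$, where direct sums of line bundles need not give vanishing. We will compute in genus one and then add handles.

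### 4.2 Adding a handle

Let $C$ be a smooth compact curve of genus at least one, with a theta characteristic $\kappa$. Let $z$ be a coordinate centred at a point $P$. For small $t\neq0$, let $C_t$ be the nodal curve obtained by identifying $z=t$ with $z=-t$.

We define a line bundle $\kappa_t$ on $C_t$. It agrees with $\kappa$ outside a fixed small disc around $P$. Near that disc, its sections are
$$u(z)\,(z^2-t^2)^{-1/2}\,(dz)^{1/2},\qquad u\text{ holomorphic},\quad u(t)=-u(-t).$$
The square of $\kappa_t$ is the dualizing sheaf of $C_t$.

Let $G$ be an orthogonal bundle of rank $r$ on $C$, with an orthonormal frame near $P$. Let $Q\in O(r,\mathbf C)$ be such that $1+Q$ is invertible. Gluing the two fibres by $Q$ gives a bundle $G_t$ on $C_t$. The matrix $\hat Q=(1+Q)^{-1}(1-Q)$ is skew.

**Lemma 4.2.** *For small $t\ne0$ the following hold.*

*(i) $h^0(C_t,\kappa_t\otimes G_t)\equiv h^0(C,\kappa\otimes G) \pmod 2$.*

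*(ii) If the skew form $\hat Qs(P)\cdot s'(P)$ on $H^0(C,\kappa\otimes G)$ is nondegenerate, then $H^0(C_t,\kappa_t\otimes G_t)=0$. This includes the case $H^0(C,\kappa\otimes G)=0$.*

*Proof.* Write $u(\pm t)=a\pm tb$. The gluing condition $u(t)=-Qu(-t)$ becomes
$$a=-t\hat Qb. \tag{6}$$
At $t=0$ we have $a=u(0)$ and $b=\partial u(0)$. Condition (6) then says that $u/z$ is regular, so its solutions form $H^0(C,\kappa\otimes G)$.

For (i) we follow Mumford's argument. Take a divisor $Z>0$ of large degree, away from the disc, and put $F=\kappa\otimes G$. Consider the space $F(Z)/F(-Z)\oplus\mathbf C^{2r}$. Give it the residue form on the first summand and the form $a_1\cdot b_2+b_1\cdot a_2$ on the second. The latter is the sum of the residues at $\pm t$.

The sections with poles bounded by $Z$, with (6) not imposed, embed in this space. They form a maximal isotropic subspace, by the residue theorem and Riemann–Roch. A second maximal isotropic subspace is the sum of $F/F(-Z)$ and the solution space of (6). Both depend continuously on $t$, including at $t=0$. Their intersection is the $H^0$ in question, and the parity of the dimension of such an intersection is locally constant.

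For (ii), suppose that nonzero sections exist for a sequence $t\to0$. After normalization, a subsequence converges to a nonzero $s\in H^0(C,F)$, with $b\to s(P)$. Let $s'\in H^0(C,F)$. The residue theorem, applied outside the disc, gives
$$\oint u(z)\cdot s'(z)\,(z^2-t^2)^{-1/2}\,dz=0.$$
On the contour, $(z^2-t^2)^{-1/2}=z^{-1}+O(t^2)$. Hence $a\cdot s'(P)=O(t^2)$. By (6), $\hat Qs(P)\cdot s'(P)=0$ for every $s'$, which contradicts nondegeneracy. ∎

We smooth $C_t$ by replacing the node $xy=0$ with $xy=q$. The bundles $G_t$ and $\kappa_t$ extend to this family: near the node we trivialize them, the latter by $(dx/x)^{1/2}$. Vanishing of $H^0$ persists for small $q$ by semicontinuity. Parities persist by the same argument with isotropic subspaces, applied without the summand $\mathbf C^{2r}$.

Apply this to an orthogonal bundle $E$, with $Q\in SO(N)$ near the identity, and to its exterior powers. We obtain a body whose genus is larger by one. Its type and the parity of $h^0(\kappa\otimes\wedge^3E)$ are unchanged.

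### 4.3 Genus one

Let $C$ be elliptic, with $\kappa=\mathcal O$, and let $\mathcal O,\alpha,\beta,\alpha\beta$ be its line bundles of trivial square. Take
$$E=E_*\oplus\bigoplus_{a=1}^m(\mathcal L_a\oplus\mathcal L_a^{-1}),$$
where the $\mathcal L_a$ are unitary flat with joint holonomy dense in $U(1)^m$. Sections of $\wedge^jE$ are then the holonomy invariants. Therefore
$$h^0(\wedge^3E)=m\,h^0(E_*)+h^0(\wedge^3E_*).$$
The following choices of $E_*$ realize all types.

| $N$ | $E_*$ | type | $h^0(\wedge^3E)$ |
|---|---|---|---|
| even | $0$ | $\eta\cong\mathcal O,\ \nu=0$ | $0$ |
| even | $\alpha\oplus\beta$ | $\eta\not\cong\mathcal O,\ \nu=0$ | $0$ |
| even | $\mathcal O\oplus\alpha$ | $\eta\not\cong\mathcal O,\ \nu=1$ | $(N-2)/2$ |
| even | $\mathcal O\oplus\alpha\oplus\beta\oplus\alpha\beta$ | $\eta\cong\mathcal O,\ \nu=1$ | $(N-2)/2$ |
| odd | $\alpha$ | $\delta=0,\ \nu=0$ | $0$ |
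| odd | $\alpha\oplus\beta\oplus\alpha\beta$ | $\delta=1,\ \nu=0$ | $1$ |
| odd | $\mathcal O$ | $\delta=1,\ \nu=1$ | $(N-1)/2$ |
| odd | $\mathcal O\oplus\alpha\oplus\beta$ | $\delta=0,\ \nu=1$ | $(N-3)/2$ |

The last entry is even exactly when the conditions on $\nu$ and $\delta$ in Theorem 4.1 hold.

**Lemma 4.3.** *For general $T\in so(N)$ the following hold.*

*(i) If $h^0(\wedge^3E)$ is even, then the form $T^3\omega\cdot\omega'$ on $H^0(\wedge^3E)$ is nondegenerate.*

*(ii) If $N\ge5$, then $T$ is injective on $H^0(\wedge^4E)$.*

*Here sections are identified with their values at $P$, and $T$ acts on exterior powers as a derivation.*

*Proof.* Both conditions are Zariski open, so it suffices to satisfy each of them once.

(i) Choose a flat orthonormal frame near $P$. It consists of $x_a,y_a$ in $\mathcal L_a\oplus\mathcal L_a^{-1}$, and of $e_0,e_1,e_2,e_3$ in those of $\mathcal O,\alpha,\beta,\alpha\beta$ that occur. A basis of $H^0(\wedge^3E)$ is given by the $\omega_a=e_0\wedge x_a\wedge y_a$, if $e_0$ occurs, together with $\omega_*=e_1\wedge e_2\wedge e_3$, if all three factors occur.

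Group this basis into pairs, and draw a graph on the frame vectors:

- for a pair $(\omega_a,\omega_b)$, draw the edges $x_ae_0$, $e_0x_b$, $y_ay_b$;
- for a pair $(\omega_c,\omega_*)$, draw the edges $e_0e_1$, $x_ce_2$, $y_ce_3$.

Let $T$ be the sum of the elementary rotation generators belonging to these edges. Each generator either kills a monomial or exchanges the two ends of its edge in it, up to sign.

The graph is a forest. So in a product of generators that takes one monomial to another, the set of edges used an odd number of times is determined by the two monomials.

For paired monomials, this set consists of their three edges. For $(\omega_a,\omega_b)$, three of the six orderings contribute, namely those in which $e_0$ is vacated before it is refilled. For $(\omega_c,\omega_*)$, all six orderings contribute. In each case the contributions have the same sign, so the matrix entry is $\pm3$ or $\pm6$.

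Now take two distinct monomials that are not paired with each other. At least one of them belongs to a pair $(\omega_a,\omega_b)$. The symmetric difference of their index sets then contains exactly one end of the isolated edge $y_ay_b$. No product of generators achieves this, so the entry vanishes. The skew matrix of the form is thus block diagonal with invertible $2\times2$ blocks.

(ii) Since $N\geq5$, we have $m\ge1$. Decompose $so(N)$ into characters of the holonomy group. Each of the characters $\mathcal L_a^{\pm1}\mathcal L_b^{\pm1}$ with $a\ne b$, and $\mathcal L_a^{\pm1}\chi$ with $\chi$ a summand of $E_*$, occurs exactly once. The corresponding eigenvectors generate $so(N)$.

Choose $T$ with a nonzero component along each of them. If a holonomy invariant $\omega$ satisfies $T\omega=0$, then each component of $T$ kills $\omega$ separately. So $\omega$ is $so(N)$-invariant. But $\wedge^4\mathbf C^N$ has no nonzero invariants for $N\ge5$. ∎

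### 4.4 Proof of Theorem 4.1

Suppose first that the condition on $\nu$ and $\delta$ fails. Add $g-1$ handles to the corresponding elliptic model. This gives a body of genus $g$ with $h^0(\kappa\otimes\wedge^3E)$ odd, so this number is odd throughout the type. If instead $N=4$ and $\eta\cong\mathcal O$, then $\wedge^4E\cong\mathcal O$ has a section. In both cases (d) fails for every body of the type, and the last assertion of Theorem 3.2 applies.

Now suppose that the condition holds. Add the first handle with $Q=\exp(2\tau T)$, where $T$ is general and $\tau\ne0$ is small. On $\wedge^3E$ we have
$$\hat Q=-\tanh(\tau T)=-\tau T+\tfrac13\tau^3T^3+O(\tau^5).$$
The linear term vanishes as a form on $H^0(\wedge^3E)$, because it is skew and distinct basis monomials differ in at least two factors. By Lemmas 4.3(i) and 4.2(ii), $H^0(\kappa_t\otimes\wedge^3E_t)=0$.

The sections of $\wedge^4E_t$ are the elements of $H^0(\wedge^4E)$ fixed by $Q$. For $N\ge5$ there are none, by Lemma 4.3(ii). For $N=4$ there are none because $\eta\not\cong\mathcal O$, and for $N=3$ the bundle is zero. Smoothing the node gives a body of genus two that satisfies (d).

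Further handles, added with $Q=1$, preserve both vanishings. So (d) holds somewhere in the given genus and type. It is an open condition, so by irreducibility it holds on a dense open set.

For $N=3$ we also need semistability, which is again open. It is satisfied by $V=\vartheta\otimes\mathcal O^3$, and by $V=\vartheta\otimes(\alpha\oplus\beta\oplus\alpha\beta)$, where now $\alpha,\beta$ are bundles of order two on $\Sigma$ with intersection number one. These examples realize both values of $w_2$, and hence all types. Theorem 3.2 finishes the proof. ∎

## 5 Concluding comments

The two bundles in condition (d) are zero for $N\le2$, which is why these obstructions do not appear in [1, 3, 4]. For $N=3$ and $V$ semistable, the condition is simply $h^0(\vartheta)=0$. For $N=4$, it says that $\eta$ is nontrivial and $h^0(V\otimes\eta)=0$. Whenever the statements of Theorem 3.2 hold, the superprojective atlas also makes every other $OSp(N|2)$-covariant differential operator globally defined.

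Our criterion concerns all surfaces with a given body at once. When it fails, special surfaces, such as the flat models $X_\nabla$, can still carry CCO's. We have not treated genus zero or one, or sufficiency for unstable $V$ when $N=3$. We have also worked only over finite-dimensional algebras of constants, and make no claim about convergence over analytic parameter spaces.
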